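\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tp}{\intercal}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sat}{\lambda^{\mathrm{sat}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rlct}{RLCT}

\title[Learning Coefficients for Any Number of Components]{Learning Coefficients of Partitioned Noise PCA and Factor Analysis for Any Number of Components}
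\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Partitioned noise models interpolate between probabilistic principal component analysis (PPCA) and factor analysis. Drton, McCormack and Windisch computed their generic learning coefficients under a dimension condition that excludes overparametrized models. We remove this condition and determine the learning coefficient and its multiplicity for every partition and every number of components. For $p$ variables, $k$ factors and $r$ true factors, the coefficient of factor analysis is $\frac14\min\{p(k+2)+r(p-k+1),\,p(p+1)\}$, with multiplicity $1$, $2$ or $p$. For other partitions the analogous minimum formula can fail, and we characterize when it does. We then drop genericity. For PPCA we prove a marginal likelihood expansion that is uniform across the singularities. For factor analysis we give sharp bounds at every covariance matrix, and we show that the real log canonical threshold of every polynomial ideal occurs, up to an integer shift.
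\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf d=(d_1,\dots,d_s)$ be an ordered partition of $p$, let $P_\nu$ be the projection of $\R^p$ onto its $\nu$th block of coordinates, and write $D_\psi=\sum_\nu\psi_\nu P_\nu$. The partitioned noise PPCA model $\cM_{k,\mathbf d}$ of \cite{DMW} consists of the centered Gaussian distributions with covariance matrix
\[
 \varphi(W,\psi)=WW^\tp+D_\psi,\qquad W\in\R^{p\times k},\quad \psi\in\R^s_{>0}.
\]
For $s=1$ this is the PPCA model $\cM_k$ \cite{TB}, and for $s=p$ it is the factor analysis model $\cF_k$. Given $n$ observations with true covariance matrix $\Sigma_0$ in the model, singular learning theory \cite{Wat} expands the log-marginal likelihood as
\begin{equation}\label{eq:expansion}
 \hat\ell_k-\lambda\log n+(\mm-1)\log\log n+O_p(1).
\end{equation}
Here $\hat\ell_k$ is the maximized log-likelihood, $\lambda$ is the \emph{learning coefficient} and $\mm$ is its \emph{multiplicity}. The singular Bayesian information criterion (sBIC) \cite{DP} needs $(\lambda,\mm)$ for each candidate model at a generic point of each submodel.

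Drton, McCormack and Windisch \cite[Thms.~4.1 and 5.1]{DMW} proved that if $\Sigma_0$ is generic with $r\le k\le p-1$ components, then
\begin{equation}\label{eq:old}
 \lambda=\lambda^\circ:=\frac{pk+r(p-k+1)+2s}{4},\qquad \mm=1,
\end{equation}
provided that
\begin{equation}\label{eq:ledermann}
 \binom{p-k+1}{2}\ge s .
\end{equation}
For PPCA, \eqref{eq:ledermann} is automatic and no genericity is needed. For factor analysis it is the Ledermann bound, and the data analyses in \cite{DMW} include candidate models that violate it. Factor analysis was studied earlier by Drton et al.~\cite{FA}, who bound $\lambda$ from above by $\lambda^\circ$, examine special cases with $r\le1$, and state \eqref{eq:old} in their Theorem~1.1 with no bound on $k$. Some bound is necessary. If $p=2$, $k=1$ and $\Sigma_0$ is diagonal, the relevant equation is $w_1w_2=0$, so that $\mm=2$. Moreover, \cite[Lemma~3.4]{FA} gives $\lambda=\sat:=p(p+1)/4$ when $\cF_r$ is itself overparametrized.

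The main goal of this paper is to compute $(\lambda,\mm)$ without \eqref{eq:ledermann}, which we do in Theorem~\ref{thm:main}. The quantity that governs the answer is
\begin{equation}\label{eq:Delta}
 \Delta=(p-r)(p-k+1)-2s=4(\sat-\lambda^\circ).
\end{equation}
One expects $\lambda=\min(\lambda^\circ,\sat)$ for $k\le p-1$. We prove this for factor analysis, and for all partitions when $\Delta\ge0$ or $p-k\le3$. In general it is false. When $\Delta<0$, the answer depends on whether the fiber over $\Sigma_0$ contains a \emph{real} point at which $\varphi$ is a submersion. For each value of $p-k\ge4$ there is a model in which both answers occur on open sets.

We also ask what holds without genericity. Theorem~\ref{thm:uniform} strengthens the PPCA theorem of \cite{DMW} to an expansion that is uniform in $\Sigma_0$ and whose penalty is computed from the data. Theorem~\ref{thm:FA} gives sharp bounds for factor analysis at every $\Sigma_0$, and exact values when $k\ge p-1$. Theorem~\ref{thm:universal} shows that a formula for all $k$ and all $\Sigma_0$ would have to compute arbitrary real log canonical thresholds.

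Our proofs estimate volumes directly, as Treisman \cite{Tre} does for reduced-rank regression. The reduction by Schur complements and the induction over vanishing noise parameters go back to \cite[Sec.~5]{DMW}. There, \eqref{eq:ledermann} ensures that the first blow-up determines the answer. Without it, several scales and several parts of the fiber compete. The resulting count of chains parallels the formula of Kosta and Windisch for hyperplane arrangements \cite{KW}. Real points are supplied by a theorem of Barvinok \cite{Bar}.

Section~\ref{sec:geometry} describes the fibers of $\varphi$, and Section~\ref{sec:volume} develops the volume estimates. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:arbitrary} treats arbitrary covariance matrices.

\section{Geometry of the Fibers}\label{sec:geometry}

Throughout, $0\le r\le\min(k,p-1)$, the norm $\|\cdot\|$ is the operator norm, and
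\[
 g=p-k,\qquad c=\frac{g+1}{2},\qquad N=\frac{p(p+1)}2 .
\]
We allow $g\le 0$. A symmetric matrix or quadratic form is \emph{feasible} if it is positive semidefinite and its kernel has dimension at least $g$. Write $\Sigma_0=LL^\tp+D_\alpha$ with $L\in\R^{p\times r}$ and $\alpha\in\R^s_{>0}$. In the coordinates $\beta=\alpha-\psi$, the fiber $\varphi^{-1}(\Sigma_0)$ is given by $WW^\tp=M(\beta):=LL^\tp+D_\beta$. It consists of one $\mathrm O(k)$-orbit over each point of
\[
 \cB=\{\beta\in\R^s:\ M(\beta)\text{ is feasible and }\beta_\nu<\alpha_\nu\text{ for all }\nu\}.
\]

\begin{definition}
Let $F$ be a smooth map into a space of quadratic forms. A point $y$ is \emph{regular} for $F$ if $F(y)$ is feasible and every quadratic form on $\ker F(y)$ is the restriction of a directional derivative of $F$ at $y$.
\end{definition}

The derivatives of $WW^\tp$ span the forms that vanish on $\ker W^\tp$. Hence $\beta\in\cB$ is regular for $M$ exactly when the Jacobian of $\varphi$ has rank $N$ on the orbit over $\beta$.

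Suppose that $F(y_0)$ is feasible, and split the underlying space as $E\oplus\ker F(y_0)$. The block $F_{11}$ on $E$ is positive definite near $y_0$. We call $F^\sharp=F_{22}-F_{21}F_{11}^{-1}F_{12}$ the \emph{reduction} of $F$ at $y_0$. Since $F$ is smoothly congruent to $\diag(I,F^\sharp)$, the maps $F$ and $F^\sharp$ have the same regular points near $y_0$. In particular, $y_0$ is regular if and only if $F^\sharp$ is a submersion at its zero $y_0$. By the implicit function theorem, regular points therefore persist under $C^1$-small perturbations of $F$.

For $T\subseteq[s]=\{1,\dots,s\}$, put $d_T=\sum_{\nu\in T}d_\nu$ and $q_T=d_T-r$. Let $L_T$ consist of the rows of $L$ in the blocks of $T$. Define
\[
 K_T=\{x\in\R^p: L^\tp x=0,\ P_\nu x=0\text{ for }\nu\notin T\},\qquad
 \Lambda_T(b)=D_b|_{K_T}\quad(b\in\R^T),
\]
where $D_b=\sum_{\nu\in T}b_\nu P_\nu$ is restricted as a quadratic form. We call $T$ \emph{admissible} if $q_T\ge\max(1,g)$. The set $[s]$ is admissible. The \emph{zero set} of a vector $b$ is $Z(b)=\{\nu:b_\nu=0\}$.

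\begin{definition}\label{def:generic}
The matrix $L$ is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] Every $L_T$ has rank $\min(r,d_T)$.
\item[(G2)] If $M(\beta)$ is feasible and $d_{Z(\beta)}\le r$, then $\beta$ is regular for $M$.
\item[(G3)] If $T$ is admissible, $\Lambda_T(b)$ is feasible and $d_{Z(b)}\le r$, then $b$ is regular for $\Lambda_T$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:generic}
The non-generic matrices lie in a proper algebraic subset of $\R^{p\times r}$. If $s=1$, every $L$ of rank $r$ is generic.
\end{lemma}

\begin{proof}
Condition (G1) holds outside a proper algebraic subset. Fix $T'\subset T$ with $d_{T'}\le r<d_T$, and fix $\eta\in\{0,1\}$. For $L$ satisfying (G1) and $b\in\R^T$ with $Z(b)=T'$, consider the symmetric matrix
\[
 B(L,b)=\begin{bmatrix}D_b&L_T\\ L_T^\tp&-\eta I_r\end{bmatrix}
\]
of size $d_T+r$. Let $(x,u)$ lie in its kernel. If $x=0$, then $L_Tu=0$ and so $u=0$. If $u=0$, then $x$ is supported on the blocks of $T'$ and $L_{T'}^\tp x=0$, so $x=0$. Thus both projections are injective on $\ker B$. It follows that the derivatives $2x^\tp\dot L_Tu$ with respect to $L$ give all quadratic forms on $\ker B$. Equivalently, $B$ is transversal to each manifold of symmetric matrices of fixed rank.

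By parametric transversality \cite[Ch.~2, \S3]{GP}, the same holds for $b\mapsto B(L,b)$ for almost every $L$. For such $L$ the forms $x^\tp D_{\dot b}x$ give all quadratic forms on $\ker B$. The exceptional set is semialgebraic and has measure zero, so it lies in a proper algebraic subset. The projection $(x,u)\mapsto x$ identifies $\ker B$ with $\ker M(b)$ if $\eta=1$ and $T=[s]$, and with $\ker\Lambda_T(b)$ if $\eta=0$. This gives (G2) and (G3).

If $s=1$, the forms in (G2) and (G3) are positive definite, so these conditions hold trivially.
\end{proof}

For admissible $T$, a \emph{$T$-family} is a map
\[
 F(b,\theta)=\big(D_b+D_bR(b,\theta)D_b\big)\big|_{K_T},\qquad b\in\R^T,
\]
defined near a point $(0,\theta_0)$, where $R$ is an analytic symmetric matrix and $\theta$ is an auxiliary parameter. Its \emph{rescaling} $G(b,t,\theta)=F(tb,\theta)/t$ is analytic, and $G(b,0,\theta)=\Lambda_T(b)$. This class of maps is closed under rescaling followed by reduction, in the following sense.

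\begin{lemma}\label{lem:structure}
Let $L$ be generic.
\begin{enumerate}
\item If $\beta^*\ge0$ has admissible zero set $T$, then $M(\beta^*)$ is feasible and the reduction of $M$ at $\beta^*$ is a $T$-family. Every other $\beta^*$ with $M(\beta^*)$ feasible is regular.
\item Let $G$ be the rescaling of a $T$-family. If $b^*\ge0$ has admissible zero set $T'$, then $\Lambda_T(b^*)$ is feasible and the reduction of $G$ at $(b^*,0,\theta_0)$ is a $T'$-family. Every other $b^*$ with $\Lambda_T(b^*)$ feasible is regular for $\Lambda_T$.
\end{enumerate}
In both parts, all variables not indexed by the zero set serve as parameters.
\end{lemma}

\begin{proof}
For (2), let $T'=Z(b^*)$. By (G3) we may assume $d_{T'}>r$. By (G1), $\dim K_T=q_T$ and $\dim K_{T'}=q_{T'}$. Hence the coordinates in the blocks of $T\setminus T'$ are a coordinate system on $K_T/K_{T'}$. So $\Lambda_T(b^*)$ is positive semidefinite exactly when $b^*\ge0$, and its kernel is then $K_{T'}$. In that case it is feasible exactly when $T'$ is admissible.

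Let $b'$ be the part of $b$ indexed by $T'$. We have $G=(D_b+tD_bRD_b)|_{K_T}$, and $D_bx=D_{b'}x$ for $x\in K_{T'}$. Therefore $G_{22}=(D_{b'}+tD_{b'}RD_{b'})|_{K_{T'}}$ and $G_{12}=HD_{b'}$ for an analytic matrix $H$. The reduction is the $T'$-family given by $tR-H^\tp G_{11}^{-1}H$.

Part (1) follows in the same way from (G2). If $d_T>r$, then $L^\tp x$ and the coordinates outside the blocks of $T$ form a coordinate system on $\R^p/K_T$, and $M(\beta)x=\sum_{\nu\in T}\beta_\nu P_\nu x$ for $x\in K_T$.
\end{proof}

For admissible $T$, set $\chi_T=1$ if $\Lambda_T$ has a regular point $b\ne0$, and $\chi_T=0$ otherwise. Write $\chi=\chi_{[s]}$.

\begin{lemma}\label{lem:persist}
Let $L$ be generic and $\chi_T=1$. Then $\chi_U=1$ for every $U\supseteq T$, and $\cB$ contains a regular point.
\end{lemma}

\begin{proof}
A regular point of $\Lambda_T$ persists in the rescaling of any $T$-family for small $t>0$. So every $T$-family has regular points arbitrarily close to $b=0$. Apply this to the reductions of $\Lambda_U$ and of $M$ at a small nonnegative vector with zero set $T$.
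\end{proof}

\section{Singular Learning Theory and Volume Estimates}\label{sec:volume}

We write $\asymp$ and $\lesssim$ for equality and inequality up to positive constant factors.

\begin{fact}[{\cite[Ch.~7]{Wat}, \cite{Lin}}]\label{fact:rlct}
Let $f\not\equiv0$ be a real analytic map with $f(x)=0$, and let $\rlct_x(f)=(\ell,\mu)$ be the real log canonical threshold and multiplicity at $x$ of the ideal generated by its components. For every sufficiently small neighborhood $U$ of $x$,
\[
 \vol\{y\in U:\|f(y)\|\le\ep\}\asymp\ep^\ell\log(1/\ep)^{\mu-1}\qquad(\ep\to0).
\]
The pair is invariant under analytic changes of coordinates. It increases by $(1,0)$ when a new variable is adjoined as a new generator.
\end{fact}

As in \cite[Fact~4.2]{DMW}, we take $(2\lambda,\mm)$ to be the pair $\rlct_x(\varphi-\Sigma_0)$ that gives the largest volume among all $x\in\varphi^{-1}(\Sigma_0)$. The loadings can be integrated out once and for all. For a symmetric $q\times q$ matrix $A$ with $q\ge g$, define
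\[
 \rho_q(A,\ep)=\ep^{-q(q+1)/2}\vol\{Y\in\R^{q\times(q-g)}:\|YY^\tp-A\|\le\ep\}.
\]
A point has volume one, so $\rho_0=1$.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item For $t>0$ we have $\rho_q(tA,t\ep)=t^{-cq}\rho_q(A,\ep)$.
\item Suppose that $\|A\|\le C_0$ and that the leading $a\times a$ block satisfies $A_{11}\succeq I/C_0$. Let $S$ be its Schur complement. For small $\ep$, we have $\rho_q(A,\ep)=0$ if $q-a<g$, and otherwise
\[
 C^{-1}\rho_{q-a}(S,\ep/C)\le\rho_q(A,\ep)\le C\rho_{q-a}(S,C\ep).
\]
The constant $C$ and the range of $\ep$ depend only on $C_0,q,g$.
\item If $A$ has eigenvalues $\gamma_1,\dots,\gamma_q$, then $\rho_q(A,\ep)\lesssim\prod_i(|\gamma_i|+\ep)^{-c}$. The reverse inequality holds if $A$ is feasible. The constants depend only on $q$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), substitute $Y\mapsto\sqrt t\,Y$.

For (2), apply a congruence that is bounded and has bounded inverse to arrange $A=\diag(I_a,S)$. The first $a$ rows $Y_1$ of $Y$ must satisfy $\|Y_1Y_1^\tp-I_a\|\le\ep$. This is impossible if $a>q-g$. Otherwise it defines a set of volume $\asymp\ep^{a(a+1)/2}$, because $Y_1\mapsto Y_1Y_1^\tp$ is a submersion along the compact fiber over $I_a$. Given $Y_1$, rotate the columns so that $Y_1=(Y_{11},0)$ with $Y_{11}$ nearly orthogonal, and write the other rows as $(Y_{21},Y_{22})$. Up to constant factors in $\ep$, the remaining conditions are $\|Y_{21}\|\le\ep$ and $\|Y_{22}Y_{22}^\tp-S\|\le\ep$. The first contributes $\ep^{a(q-a)}$. Now use $\binom{a+1}2+a(q-a)+\binom{q-a+1}2=\binom{q+1}2$.

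For (3), we induct on $q$. Let $C_1$ be a large constant. If $\|A\|\le C_1\ep$, scale to $\ep=1$. The set of $Y$ is then bounded, and it contains a ball of fixed radius if $A$ is feasible. If $\|A\|>C_1\ep$, scale to $\|A\|=1$. Either $A$ has the eigenvalue $-1$, in which case $\rho_q=0$ and $A$ is not feasible, or we may rotate to $A=\diag(1,S)$ and apply (2).
\end{proof}

Put $\omega_{\delta,\mu}(\ep)=\ep^{-\delta}\log(1/\ep)^{\mu-1}$, and let $\omega$ be one of these functions or zero. We say that an analytic map $F(y,\theta)$ into the symmetric $q\times q$ matrices has \emph{order} $\omega$ at $(y_0,\theta_0)$ if, for every sufficiently small neighborhood $U$ of $y_0$,
\[
 \int_U\rho_q(F(y,\theta),\ep)\,dy\asymp\omega(\ep)\qquad(\ep\to0)
\]
uniformly for $\theta$ in some neighborhood of $\theta_0$. Quadratic forms are identified with matrices by fixing a basis. We use four rules.
\begin{enumerate}
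\item[(R1)] If $F(y_0,\theta_0)$ is not feasible, the order is zero.
\item[(R2)] At a feasible point, passing to the Schur complement of a positive definite block preserves the order.
\item[(R3)] Turning parameters into variables of integration preserves the order.
\item[(R4)] If $y_0$ is regular for $F(\cdot,\theta_0)$, the order is $\omega_{0,1}=1$.
\end{enumerate}
Rules (R1) and (R3) are immediate, and (R2) is Lemma~\ref{lem:rho}(2). For (R4), the reduction is a submersion in $y$, uniformly in $\theta$. So it suffices to integrate $\rho_q(S,\ep)$ over a ball $\|S\|\le\eta$. By Fubini's theorem this integral converges to a positive multiple of $\vol\{Y:\|YY^\tp\|\le\eta\}$.

The set $\{(W,\psi):\beta\in U,\ \|\varphi-\Sigma_0\|\le\ep\}$ has volume $\ep^N\int_U\rho_p(M(\beta),\ep)\,d\beta$, and the RLCT is constant along each compact $\mathrm O(k)$-orbit. Therefore
\begin{equation}\label{eq:dictionary}
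 (\lambda,\mm)=\big(\sat-\tfrac{\delta}{2},\,\mu\big),\quad\text{where $\omega_{\delta,\mu}$ is the largest order of $M$ on $\cB$.}
\end{equation}

\section{Learning Coefficients of Partitioned Noise Models}\label{sec:main}

Recall $\lambda^\circ$ and $\Delta$ from \eqref{eq:old} and \eqref{eq:Delta}, and let $s_j$ be the number of blocks of size $j$.

\begin{theorem}\label{thm:main}
Let $\mathbf d$ be any partition of $p$ and let $0\le r\le\min(k,p-1)$. Let $\Sigma_0=LL^\tp+D_\alpha$, where $L\in\R^{p\times r}$ is generic and $\alpha\in\R_{>0}^s$ is arbitrary. The learning coefficient of $\cM_{k,\mathbf d}$ at $\Sigma_0$ and its multiplicity are as follows.
\begin{enumerate}
\item If $k\le p-2$, then
\[
 (\lambda,\mm)=\begin{cases}
 (\lambda^\circ,1)&\text{if }\Delta>0,\\
 (\lambda^\circ,1+\chi)&\text{if }\Delta=0,\\
 (\sat,1)&\text{if $\Delta<0$ and $\varphi$ has rank $N$ at some point of $\varphi^{-1}(\Sigma_0)$},\\
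 (\lambda^\circ,1)&\text{otherwise.}
 \end{cases}
\]
Suppose in addition that one of the following holds:
\begin{enumerate}
\item[(a)] $k\ge p-3$;
\item[(b)] the blocks of size at most $k-r$ contain at least $(k-r)/2$ coordinates in total.
\end{enumerate}
Then $\lambda=\min(\lambda^\circ,\sat)$. Moreover, $\mm=2$ if $\Delta=0$ and $r<k$, and $\mm=1$ otherwise.
\item If $k=p-1$, then $\lambda=\min(\lambda^\circ,\sat)$ and
\[
 \mm=\begin{cases}s_1+1&\text{if }\Delta>0,\\ s_1+\min(s-s_1,2)&\text{if }\Delta=0,\\ 1&\text{if }\Delta<0.\end{cases}
\]
\item If $k=p$, put $\Delta'=\sum_\nu\max(d_\nu-2,0)-r$. Then $\lambda=\sat-\max(\Delta',0)/4$ and
\[
 \mm=\begin{cases}s_2+2&\text{if }\Delta'=0<r,\\ 1&\text{if }\Delta'<0,\\ s_2+1&\text{otherwise.}\end{cases}
\]
\item If $k>p$, then $(\lambda,\mm)=(\sat,1)$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:ledermann} implies $\Delta\ge0$, with equality only if $r=k$, and it forces $s=1$ when $k=p-1$. Together with Lemma~\ref{lem:generic}, this shows that Theorem~\ref{thm:main} contains Theorems~4.1 and~5.1 of \cite{DMW}. Since $\alpha$ is arbitrary, it also covers generic points of submodels with coarser partitions. For factor analysis (b) always holds, and we obtain the following.

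\begin{corollary}\label{cor:FA}
At a generic point of $\cF_r$ with $0\le r\le\min(k,p-1)$, the model $\cF_k$ has
\[
 \lambda=\frac{\min\{p(k+2)+r(p-k+1),\ p(p+1)\}}{4}.
\]
The multiplicity is $p$ if $(k,r)=(p-1,0)$. It is $2$ if $r<k\le p-2$ and $(p-r)(p-k+1)=2p$. In all other cases it is $1$.
\end{corollary}

For example, take $p=10$, the dimension of the decathlon data in \cite{DMW}, and $k=7$, the first value that violates \eqref{eq:ledermann}. Formula \eqref{eq:old} remains correct for $r\le4$. The pair $(\lambda,\mm)$ is $(55/2,2)$ for $r=5$, and it is $(55/2,1)$ for $r=6,7$.

\subsection{Preliminary lemmas}

Assume that $L$ is generic. For admissible $T$, let $\cP_T$ be the set of admissible subsets of $T$, ordered by inclusion. If $\chi_T=1$, adjoin an element $*$ and declare $*<T'$ whenever $\chi_{T'}=1$. This is a partial order by Lemma~\ref{lem:persist}. Assign the weights
\[
 \delta_{T'}=c\,q_{T'}-|T'|,\qquad \delta_*=0 .
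\]
Note that $\delta_{[s]}=\Delta/2$.

\begin{lemma}\label{lem:chains}
Let $\delta$ be the largest weight in $\cP_T$, and let $\mu$ be the largest number of elements in a chain all of whose elements have weight $\delta$. Every $T$-family has order $\omega_{\delta,\mu}$ at $(0,\theta_0)$.
\end{lemma}

\begin{proof}
We induct on $|T|$. Define $(\delta',\mu')$ in the same way from $\cP_T\setminus\{T\}$. Put $\omega'=\omega_{\delta',\mu'}$, or $\omega'=0$ if that set is empty. A nonempty chain in $\cP_T\setminus\{T\}$ either equals $\{*\}$ or lies in $\cP_{T'}$ for some $T'\subsetneq T$. Hence $\omega'$ is the largest of the constant $\chi_T$ and the orders assigned to the admissible sets $T'\subsetneq T$.

Let $F$ be a $T$-family with rescaling $G$, and put $q=q_T$. We regard $(t,\theta)$ as the parameter of $G$ and consider its order at $(b^*,0,\theta_0)$ for $b^*\ne0$. By Lemma~\ref{lem:structure}(2), (R1)--(R4) and induction, this order is one of the following:
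\begin{itemize}
\item zero;
\item the constant $1$, at a regular point of $\Lambda_T$;
\item the order assigned to an admissible set $T'\subsetneq T$.
\end{itemize}
Every admissible $T'\subsetneq T$ occurs at a point of norm $3/2$, and so does a regular point if $\chi_T=1$. By compactness there are $t_0,\ep_0\in(0,1)$ such that
\[
 \int_{1\le|b|\le2}\rho_q(G(b,t,\theta),\ep)\,db\asymp\omega'(\ep)
\]
uniformly for $0<t\le t_0$, $0<\ep\le\ep_0$ and $\theta$ near $\theta_0$. Lemma~\ref{lem:rho}(1) now gives
\[
 \int_{t\le|b|\le2t}\rho_q(F(b,\theta),\ep)\,db\asymp t^{-\delta_T}\omega'(\ep/t)\qquad(\ep/\ep_0\le t\le t_0).
\]

On a ball $|b|\le C\ep$ we have $\|F\|\lesssim\ep$, so $\rho_q(F,\ep)\lesssim\ep^{-cq}$ by Lemma~\ref{lem:rho}(3). On a smaller ball $|b|\le\ep/C'$ we have $\|F\|\le\ep/2$, so $\rho_q(F,\ep)\gtrsim\rho_q(0,\ep/2)\asymp\ep^{-cq}$. The central ball thus contributes $\asymp\ep^{-\delta_T}$. For any fixed $t_1\le t_0$, summing over dyadic shells gives
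\[
 \int_{|b|\le2t_1}\rho_q(F(b,\theta),\ep)\,db\asymp\ep^{-\delta_T}+\sum_{\substack{t=2^{-j}t_1,\ j\ge0\\ t\ge\ep/\ep_0}}t^{-\delta_T}\omega'(\ep/t).
\]
If $\omega'=0$, the right side is $\omega_{\delta_T,1}$. Otherwise the sum equals $\ep^{-\delta'}\sum_t t^{\delta'-\delta_T}\log(t/\ep)^{\mu'-1}$. The right side is then comparable to $\omega_{\delta_T,1}$ if $\delta_T>\delta'$, to $\omega_{\delta',\mu'+1}$ if $\delta_T=\delta'$, and to $\omega_{\delta',\mu'}$ if $\delta_T<\delta'$. Since $T$ is the greatest element of $\cP_T$, this is $\omega_{\delta,\mu}$ in each case.
\end{proof}

To decide whether $\chi=1$, we need real points of low rank.

\begin{fact}[Barvinok \cite{Bar}]\label{fact:Barvinok}
Let $1\le m\le q-2$. Let $\mathcal A$ be an affine space of real symmetric $q\times q$ matrices of codimension at most $\binom{m+2}{2}$. If the set of positive semidefinite matrices in $\mathcal A$ is nonempty and bounded, then it contains a matrix of rank at most $m$.
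\end{fact}

\begin{lemma}\label{lem:real}
Let $k\le p-2$, and suppose that $\Delta<0$, or that $\Delta=0$ and $r<k$. If (a) or (b) holds, then $\chi=1$.
\end{lemma}

\begin{proof}
Under (b), some union of blocks has size between $(k-r)/2$ and $k-r$. Indeed, either a single block has such a size, or we may add blocks of size less than $(k-r)/2$ one at a time. The complement of this union is admissible. Let $T$ be a minimal admissible subset of the complement. Under (a), let $T$ be any minimal admissible set.

By minimality and Lemma~\ref{lem:structure}(2), every $b\ne0$ with $\Lambda_T(b)$ feasible is regular. By Lemma~\ref{lem:persist}, it suffices to find one such $b$. If the linear map $\Lambda_T$ is not injective, we take $b$ in its kernel. So assume that it is injective, and put $q=q_T$ and $m=q-g$. The image of $\Lambda_T$ has codimension
\[
 h=\binom{q+1}2-|T|=\frac{m(m+g)}2+\delta_T\ge0 .
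\]
Deleting block $\nu$ lowers the weight by $cd_\nu-1\ge(c-1)d_\nu>0$. Hence
\[
 \delta_T\le\frac\Delta2-\frac{g-1}{2}(p-d_T)\le0 .
\]
If $m=0$, these two displays force $\Delta=0$ and $T=[s]$. Then $r=k$, which is excluded. So $m\ge1$.

Under (a) we get $h\le m(m+3)/2$. Under (b) we have $p-d_T\ge k-r-(p-d_T)=m$, and so $h\le m(m+1)/2$. In both cases $h+1\le\binom{m+2}2$. The image of $\Lambda_T$ contains the positive definite form $\Lambda_T(1,\dots,1)$. Fact~\ref{fact:Barvinok}, applied to the matrices of trace one in the image, gives a nonzero feasible form.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:structure}(1), each point of $\cB$ is regular or has an admissible zero set $T$ and the order assigned to $\cP_T$. Since $\cP_T\subseteq\cP_{[s]}$, the largest order of the second kind occurs at $\beta=0$. The largest order on $\cB$ is therefore the one given by Lemma~\ref{lem:chains} for $\cP_{[s]}$, unless that order tends to zero and $\cB$ contains a regular point, in which case it is $1$. It remains to evaluate the weights and apply \eqref{eq:dictionary}.

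\textbf{Case 1: $k\le p-2$.} Here $c\ge3/2$, so $\delta_T$ is strictly increasing in $T$. Only $[s]$ and $*$ can have the largest weight. Their weights are $\Delta/2$ and $0$. If $\chi=1$, then $\cB$ contains a regular point by Lemma~\ref{lem:persist}. This proves the displayed formula.

The final assertion follows from Lemma~\ref{lem:real}, once we check that $\chi=0$ when $\Delta=0$ and $r=k$. In that case $\dim K_{[s]}=g$ and $s=\binom{g+1}2$. A regular point $b\ne0$ would make the linear map $\Lambda_{[s]}$ surjective with $\Lambda_{[s]}(b)=0$, which is impossible by dimension.

\textbf{Case 2: $k=p-1$.} Now $\delta_T=\sum_{\nu\in T}(d_\nu-1)-r$. Let $T_0$ be the set of the $u=s-s_1$ blocks of size at least two. The sets of weight $\Delta/2$ are the admissible sets containing $T_0$, and all other sets have smaller weight. If $\Delta\ge0$ and $u\ge1$, then $q_{T_0}=\Delta/2+u\ge1$. So $T_0$ is admissible, and a longest chain of sets of weight $\Delta/2$ has $s_1+1$ elements. This settles $\Delta>0$, which forces $u\geq1$.

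If $|T|=1$, then $\Lambda_T(b)$ is definite for $b\ne0$, so $\chi_T=0$. If $T$ is minimal admissible and $|T|\ge2$, then $\chi_T=1$. Indeed, the cone $\{b:\Lambda_T(b)\succeq0\}$ contains $(1,\dots,1)$ but not its negative, so it has a nonzero boundary point. That point is feasible, hence regular by minimality. Finally, an admissible one-element set $T$ has $\delta_T=q_T-1\ge0$.

If $\Delta<0$, no one-element set is admissible, so $\chi=1$ and the order is $1$. If $\Delta=0$ and $u\ge2$, no one-element subset of $T_0$ is admissible. Then $*<T_0$ and $\mm=s_1+2$. If $\Delta=0$ and $u\le1$, there is a chain of $s$ sets of weight zero; for $u=0$ this is because $r=0$. A chain containing $*$ contains no one-element set, so it is no longer. Hence $\mm=s=s_1+u$.

\textbf{Case 3: $k\ge p$.} The point $(1,\dots,1)$ is regular for each $\Lambda_T$, so $*<T$ for all admissible $T$. If $k>p$, then $c\le0$ and every set has negative weight. This proves (4).

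If $k=p$, then $2\delta_T=\sum_{\nu\in T}(d_\nu-2)-r\le\Delta'$. Equality holds when $T$ consists of the set $T_0$ of blocks of size at least three together with any blocks of size two. If $\Delta'<0$, the order is $1$. If $\Delta'\ge0$ and $T_0\ne\emptyset$, then $q_{T_0}=\Delta'+2|T_0|\ge1$. A longest chain then has $s_2+1$ sets, and $*$ joins it when $\Delta'=0$. If $\Delta'\ge0$ and $T_0=\emptyset$, then $\Delta'=r=0$, and a longest chain consists of $*$ and $s_2$ nonempty sets. This proves (3).
\end{proof}

\begin{remark}
The upper bounds on orders did not use $\psi>0$. Hence, except possibly in the last alternative of part (1), limit points of the fiber at which a noise variance vanishes do not contribute a larger volume.
\end{remark}

\subsection{Both alternatives occur}

The constraint $\psi>0$ allows us to confine the fiber. Suppose that no $P_\nu$ vanishes on $\ker L^\tp$, and let $\Pi$ be the orthogonal projection onto this kernel. Every $\beta\in\cB$ satisfies $\beta_\nu<\alpha_\nu$ and $\sum_\nu\beta_\nu\tr(\Pi P_\nu)=\tr(\Pi M(\beta))\ge0$, where each $\tr(\Pi P_\nu)$ is positive. Hence
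\begin{equation}\label{eq:confine}
 |\beta|\le C|\alpha|\qquad\text{for all }\beta\in\cB,
\end{equation}
with $C$ locally uniform in $L$.

\begin{proposition}\label{prop:both}
For every $g\ge4$ there are $p$, $\mathbf d$, $r$ and $k=p-g$ with $\lambda^\circ>\sat$ and the following property. There is a nonempty open set of pairs $(L,\alpha)$ on which $\lambda=\sat$, and another on which $\lambda=\lambda^\circ$.
\end{proposition}

\begin{proof}
Put $q=g+3$ and $s=\binom{q+1}2-10$. Take $s$ blocks of size $q$, and set $r=p-q$ and $k=r+3$. Then $\Delta=20-3q<0$. A form on $K_{[s]}$ is feasible if it is positive semidefinite of rank at most three.

Let $\mathcal H$ be any $s$-dimensional space of symmetric $q\times q$ matrices that contains $I$. It has a basis $X_1,\dots,X_s$ of positive definite matrices. Choose $L_0$ so that $\ker L_0^\tp$ is the row space of $(X_1^{1/2},\dots,X_s^{1/2})$. For this matrix, $\Lambda_{[s]}(b)=\sum_\nu b_\nu X_\nu$.

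Since $s>\binom{g+1}2$, we can first choose $\mathcal H$ to contain $\diag(I_3,0)$ and all matrices $\diag(0,X)$ with $X$ of size $g$. The first matrix gives a nonzero regular point, which persists for $L$ near $L_0$. So $\chi=1$ and $\lambda=\sat$ for all generic $L$ near $L_0$.

Next, let $\mathcal H$ consist of the matrices $X$ whose leading $4\times4$ block equals $(\tr X/q)I_4$. This space has codimension $10$, and its nonzero positive semidefinite elements have rank at least four. So for $L$ near $L_0$ and $|b|=1$, the form $\Lambda_{[s]}(b)$ stays at a positive distance from the feasible forms. The reduction of $M$ at $0$ is $\Lambda_{[s]}(\beta)+O(|\beta|^2)$. By \eqref{eq:confine}, $\cB=\{0\}$ whenever $\alpha$ is small. This point is not regular, because $s<\binom{q+1}2$. Thus $\lambda=\lambda^\circ$ for generic $L$ near $L_0$ and small $\alpha$.
\end{proof}

So condition (a) cannot be extended to any larger value of $p-k$. The proposition also shows that a learning coefficient need not have a single generic value along a submodel, and that it can exceed half the dimension of the set of all covariance matrices.

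\section{Arbitrary Covariance Matrices}\label{sec:arbitrary}

\subsection{A uniform expansion for PPCA}

The coefficient in \eqref{eq:old} jumps when $r$ changes, so \eqref{eq:expansion} is not uniform in $\Sigma_0$. The following expansion is uniform, and it does not involve $r$. Let $t_1\ge\dots\ge t_p$ be the eigenvalues of the sample covariance matrix $S_n=\frac1n\sum_iX_iX_i^\tp$.

\begin{theorem}\label{thm:uniform}
Let $k\le p-1$, and let the prior density on $\R^{p\times k}\times\R_{>0}$ be continuous and positive. Uniformly for $\Sigma_0$ in any compact subset of $\cM_k$,
\[
 \log p(X\mid\cM_k)=\hat\ell_k-\frac{pk+2}{4}\log n-\frac{p-k+1}{2}\sum_{i=1}^k\log\big(1+\sqrt n\,(t_i-t_p)\big)+O_p(1).
\]
\end{theorem}

For fixed $\Sigma_0\in\cM_r\setminus\cM_{r-1}$, the sum equals $\frac r2\log n+O_p(1)$, and we recover \cite[Thm.~4.1]{DMW}. Theorem~\ref{thm:uniform} also applies to spikes that shrink with $n$ at any rate.

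\begin{proof}
Let $\gamma_1\ge\dots\ge\gamma_p$ be the eigenvalues of $\Sigma_0$, and let $v(\ep)$ be the prior mass of $\{\|\varphi-\Sigma_0\|\le\ep\}$. For small $\ep$, this set lies in a fixed compact subset of the parameter space. Since $WW^\tp$ is singular, $|\psi-\gamma_p|\le\ep$ on this set. Conversely, if $|\psi-\gamma_p|\le\ep/2$, then $\rho_p(\Sigma_0-\psi I,\ep)\gtrsim\rho_p(\Sigma_0-\gamma_pI,\ep/2)$, and $\Sigma_0-\gamma_pI$ is feasible. By Lemma~\ref{lem:rho}(3) and $N-cp=pk/2$,
\begin{equation}\label{eq:v}
 v(\ep)\asymp\ep^{N+1}\prod_{i=1}^p(\gamma_i-\gamma_p+\ep)^{-c}
 =\ep^{1+pk/2}\prod_{i=1}^k\Big(1+\frac{\gamma_i-\gamma_p}{\ep}\Big)^{-c}
\end{equation}
uniformly in $\Sigma_0$. In particular, $v(\ep)\gtrsim\ep^{N+1}$ for small $\ep$, and $v(2\ep)\le Cv(\ep)$ for all $\ep>0$.

The log-likelihood at $\Sigma$ is $\ell(S_n)-nH(\Sigma)$, where $\ell(S_n)$ is its unrestricted maximum and
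\[
 H(\Sigma)=\tfrac12\big(\tr(\Sigma^{-1}S_n)-\log\det(\Sigma^{-1}S_n)-p\big).
\]
For $S_n$ in a compact set of positive definite matrices, $H(\Sigma)\gtrsim\min(\|\Sigma-S_n\|^2,1)$ everywhere, and $H(\Sigma)\lesssim\|\Sigma-S_n\|^2$ near $S_n$. Work on the event $\|S_n-\Sigma_0\|\le A/\sqrt n$, which has probability $1-O(A^{-2})$ uniformly, and let constants depend on $A$. Since $\Sigma_0\in\cM_k$, we have $\hat\ell_k=\ell(S_n)+O(1)$.

The prior integral of $e^{-nH}$ is $\gtrsim v(n^{-1/2})$, by restriction to $\|\Sigma-\Sigma_0\|\le n^{-1/2}$. A decomposition into dyadic shells bounds it from above by a multiple of
\[
 \sum_{j\ge0}e^{-4^j/C'}v(2^jn^{-1/2})+e^{-n/C'}\lesssim v(n^{-1/2}).
\]
So $\log p(X\mid\cM_k)=\hat\ell_k+\log v(n^{-1/2})+O(1)$. Insert \eqref{eq:v} and use Weyl's inequality $|t_i-\gamma_i|\le A/\sqrt n$.
\end{proof}

\subsection{Sharp bounds for factor analysis}

Let $\kappa$ be the number of connected components of the graph on $\{1,\dots,p\}$ whose edges are the positions of the nonzero off-diagonal entries of $\Sigma_0$.

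\begin{theorem}\label{thm:FA}
Let $\Sigma_0$ be any matrix in $\cF_k$, and let $r$ be minimal with $\Sigma_0\in\cF_r$.
\begin{enumerate}
\item If $k\le p-2$, then
\[
 \frac{p(k+2)+r(p-k-1)}4\le\lambda\le\frac{p(k+2)+r(p-k+1)}4 .
\]
The lower bound is attained for all $r\le k\le p-2$.
\item If $k=p-1$, then $(\lambda,\mm)=(\sat,\kappa)$.
\item If $k\ge p$, then $(\lambda,\mm)=(\sat,1)$.
\end{enumerate}
\end{theorem}

The upper bound in (1) is that of \cite{FA}. By Corollary~\ref{cor:FA}, it is attained at generic points when $\Delta\ge0$.

\begin{proof}
We first bound the largest order from below. For $\max_i|\beta_i|\le\ep/2$, Lemma~\ref{lem:rho}(3) gives $\rho_p(M(\beta),\ep)\gtrsim\ep^{-c(p-r)}$. This yields the upper bound in (1). If $k\ge p$, any point with $M(\beta)\succ0$ is regular and has order $1$.

Each connected diagonal block of $\Sigma_0$ becomes positive semidefinite of corank one after subtracting a suitable positive diagonal matrix. To see this, subtract its smallest eigenvalue. Then lower the corank one step at a time by slightly increasing a diagonal entry whose coordinate is nonzero on the kernel. If $\kappa\ge g$, the resulting point lies in $\cB$. The reduction of $M$ there is diagonal, and its $\kappa$ entries are submersions in disjoint sets of variables. So the order is that of $\diag(b_1,\dots,b_\kappa)$ at $0$. By Lemma~\ref{lem:chains} and the proof of Theorem~\ref{thm:main}, this is $\omega_{0,\kappa}$ if $g=1$, and $\omega_{(c-1)\kappa,1}$ if $g\ge2$.

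In particular, take $\Sigma_0=\diag(\Sigma_1,I)$, where $\Sigma_1$ is tridiagonal of size $r+1$ with nonzero subdiagonal entries. Subtracting a diagonal matrix cannot bring its rank below $r$, and $\kappa=p-r$. Once the lower bound in (1) is proved, this matrix attains it.

We now bound the orders from above. At a point of $\cB$, the matrix $M$ has some rank $a\ge r$. Pass to the Schur complement $S$ of a positive definite principal $a\times a$ submatrix, and put $q=p-a$. The diagonal entries of $S$ can replace the corresponding $\beta_i$ as coordinates, and its off-diagonal entries do not depend on them. Put $A=S+2\ep I$. Then $\rho_q(S,\ep)$ vanishes unless $A\succeq\ep I$, in which case it is $\lesssim(\det A)^{-c}$.

Fix the off-diagonal entries of $A$. The pivots $x_1,\dots,x_q$ of Gaussian elimination arise from the diagonal entries by a triangular substitution of Jacobian one. They satisfy $\det A=\prod_i x_i$ and $\ep\le x_i\le C$. So the order is
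\[
 \lesssim\Big(\int_\ep^Cx^{-c}\,dx\Big)^q .
\]
For $c>1$ this is $\lesssim\ep^{-(c-1)(p-r)}$, which proves (1). For $c<1$ it is bounded, which proves (3).

For (2) we need a finer estimate. Fix the off-diagonal entries $a_{ij}$ of a $q\times q$ symmetric matrix $A$, and suppose that they are nonzero on the edges of a spanning tree. Put $\Gamma=1+\sum\log_+(1/|a_{ij}|)$, summed over these edges. We claim that
\begin{equation}\label{eq:tree}
 \int_{\ep I\preceq A\preceq CI}\frac{da_{11}\cdots da_{qq}}{\det A}\lesssim\Gamma^{q-1}\log(1/\ep),
\end{equation}
with a constant depending only on $q$ and $C$. This is clear for $q=1$.

For $q>1$, let vertex $1$ be a leaf attached to vertex $l$, and put $x=a_{11}$. Then $a_{1l}^2/C\le x\le C$, and $\int dx/x\lesssim\Gamma$ over this interval. The Schur complement of $x$ again lies between $\ep I$ and $CI$. On the edges of the remaining tree its entries are $a_{ij}(1-x_{ij}/x)$, where $x_{ij}=a_{i1}a_{1j}/a_{ij}$. Its value of $\Gamma$ is therefore at most $\Gamma+\sum\log_+(1/|1-x_{ij}/x|)$. By scale invariance,
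\[
 \int_0^\infty\Big(\log_+\frac1{|1-x_0/x|}\Big)^{e}\,\frac{dx}x
\]
is bounded independently of $x_0\in\R$ for each $e\ge1$. So \eqref{eq:tree} follows by induction.

Now let $g=1$, and suppose that $M$ has order $\omega_{\delta,\mu}$ at some point. The function $\rho_p(M,\ep)$ is $\lesssim1/\det A$ for $A=M+2\ep I$, and it vanishes unless the smallest eigenvalue of $A$ lies in $[\ep,3\ep]$. For $\ep=4^{-j}$ these regions are disjoint. Applying \eqref{eq:tree} to each connected block gives $\sum_{j\le J}\omega_{\delta,\mu}(4^{-j})\lesssim J^\kappa$. Hence either $\delta<0$, or $\delta=0$ and $\mu\le\kappa$.
\end{proof}

\subsection{Universality}

Tun\c{c}el, Vavasis and Xu \cite{TVX} encode polynomial systems in problems of decomposing a matrix into low-rank and diagonal parts. The next theorem is in the same spirit. Here the encoding must preserve the ideal as well as its zeros, and the whole fiber must be controlled.

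\begin{theorem}\label{thm:universal}
Let $f\not\equiv0$ be a real polynomial map with $f(0)=0$ and $\rlct_0(f)=(\ell,\mu)$. There are $p$, $k$ and $\Sigma_0\in\cF_k\setminus\cF_{k-1}$ at which $\cF_k$ has $2\lambda-\ell\in\mathbb Z$ and $\mm=\mu$.
\end{theorem}

\begin{proof}
Adjoining a variable $z$ and a generator $z-Q$, where $Q$ is a polynomial in the earlier variables with $Q(0)=0$, adds $(1,0)$ to the RLCT. Since $2zz'=(z+z')^2-z^2-z'^2$, we may therefore assume that every generator has the form $\sum_l(\xi_lz_l+\eta_lz_l^2)$.

For each variable $z_l$, take a $2\times2$ block with two diagonal parameters near zero, and define $u,v,z$ by
\[
 \begin{bmatrix}2+\beta&1\\1&1+\beta'\end{bmatrix}^{-1}-\begin{bmatrix}2&1\\1&1\end{bmatrix}^{-1}
 =\begin{bmatrix}v&-z\\-z&u\end{bmatrix}=:E .
\]
Then $(v,z)$ are local coordinates in place of $(\beta,\beta')$, and $(1+v)(2+u)=(1+z)(2+z)$. So $u\equiv3z+z^2$ modulo $v$, and
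\[
 v=e_1^\tp Ee_1,\qquad \xi z+\eta z^2\equiv e_2^\tp E\,(3\eta-\xi,\ \eta)^\tp\pmod v .
\]
Let $\mathbf E$ be the block diagonal matrix formed by the matrices $E_l$. The ideal generated by $f$ and all the $v_l$ thus has generators $b_{2j-1}^\tp\mathbf E\,b_{2j}$, $j=1,\dots,g/2$, for some even $g$ and constant vectors $b_i$. We include the generators $v_l$ in the form just given.

Let $B$ be the matrix with rows $b_1^\tp,\dots,b_g^\tp$, and let $A$ be block diagonal with one block $\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$ for each $l$. For every pair $\{i,i'\}\subseteq\{1,\dots,g\}$ of distinct indices not of the form $\{2j-1,2j\}$, append the column $e_i+e_{i'}$ to $B$ and a $1\times1$ block $1$ to $A$. Let $k$ be the size of the enlarged $A$. Put $p=k+g$ and
\[
 LL^\tp=\begin{bmatrix}A&B^\tp\\B&BA^{-1}B^\tp\end{bmatrix}.
\]
The Schur complement of the leading block of $M(\beta)$ is
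\[
 S=\diag(\beta_{k+1},\dots,\beta_p)-B\big((A+\diag(\beta_1,\dots,\beta_k))^{-1}-A^{-1}\big)B^\tp .
\]
Since $\rho_g(S,\ep)$ is $\ep^{-g(g+1)/2}$ times the indicator of $\|S\|\le\ep$, rule (R2) shows that the RLCT over $\beta=0$ differs from $\rlct_0(S)$ by an integer in the first component.

The diagonal entries of $S$ can replace $\beta_{k+1},\dots,\beta_p$ as coordinates. The variable of an appended block affects exactly one entry above the diagonal, and that entry can replace it as a coordinate. The remaining entries above the diagonal are $-b_{2j-1}^\tp\mathbf E\,b_{2j}$. So the RLCT over $\beta=0$ is $(\ell,\mu)$, up to an integer shift in the first component.

The space $\ker L^\tp$ consists of the vectors $(-A^{-1}B^\tp y,\,y)$. No coordinate vanishes on it, because of the rows encoding the $v_l$ and the appended columns. Take $\Sigma_0=LL^\tp+\alpha I$ with $\alpha>0$ small. By \eqref{eq:confine}, $\cB$ lies in an arbitrarily small neighborhood of $0$. By Fact~\ref{fact:rlct}, no point of this neighborhood has a larger order than $0$. Finally, $M$ has rank at least $k$ on this neighborhood, so $\Sigma_0\notin\cF_{k-1}$.
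\end{proof}

For instance, $f=z^j$ shows that $2\lambda$ can have any denominator, and $f=z_1\cdots z_j$ shows that any multiplicity occurs. This happens even though the fitted number of factors is the true one.

\section{Conclusion and Future Directions}

Theorem~\ref{thm:main} determines the generic learning coefficients and multiplicities of all partitioned noise models. In particular, it supplies every value that the sBIC requires for choosing among PPCA and factor analysis models.

Two questions remain open. When $k\le p-2$, $\Delta\le0$ and both (a) and (b) fail, the answer is decided by the existence of a real regular point. Proposition~\ref{prop:both} shows that this can depend on $\Sigma_0$, but we have not classified the triples $(\mathbf d,k,r)$ for which it does. In addition, all constants here depend on $p$. Controlling that dependence in Theorem~\ref{thm:uniform} would be a step toward the high-dimensional expansions asked for in \cite{DMW}.

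\end{document}
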